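# An elementary proof of the non-homogeneous Gagliardo–Nirenberg inequality, without restriction theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández, Jeanjean, Mandel and Mariş determined all exponents for which $\|u\|_p\le C\|u\|_2^{\kappa}\|(|D|^s-1)u\|_2^{1-\kappa}$ holds on $\mathbb R^N$. For $N\ge2$, the known proofs rest on the Stein–Tomas restriction theorem. We give a short proof of the full theorem that uses no restriction estimate, no stationary phase and no interpolation theorem for operators. It rests on one explicit Fourier transform and on cutting a function in two at a median. The endpoint Stein–Tomas theorem follows as a corollary.

## 1. Introduction

Let $|D|^s$ be the Fourier multiplier with symbol $|\xi|^s$. We prove the main theorem of [FJMM], Theorem 1.1 there.

**Theorem.** *Let $N\ge1$, $2<p<\infty$, $0<\kappa<1$ and $s>0$. There is a constant $C$ such that*
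$$
\|u\|_p\le C\,\|u\|_2^{\kappa}\,\|(|D|^s-1)u\|_2^{1-\kappa}\qquad\text{for all }u\in H^s(\mathbb R^N,\mathbb C)\tag{1}
$$
*if and only if*
$$
\kappa\ge\frac12\qquad\text{and}\qquad \frac Ns\Big(\frac12-\frac1p\Big)\le1-\kappa\le\frac{N+1}2\Big(\frac12-\frac1p\Big).\tag{2}
$$

### Known proofs

The proof in [FJMM] starts from a three-weight lemma on measure spaces. This is combined with the Hausdorff–Young inequality if $N=1$, and with the Stein–Tomas theorem [T, S] if $N\ge2$. Each case leads to an integral depending on a parameter, which is then estimated near zero and near infinity.

Lenzmann and Weth [LW] obtained sharp asymptotics for an additive form of the case $s=2$, $N\ge2$, again by applying Stein–Tomas on concentric spheres. Mandel [M] extended the sufficiency part to other symbols and Lebesgue exponents, using Stein–Tomas, Bochner–Riesz estimates and real interpolation.

All of these arguments import the main difficulty, which is the endpoint Stein–Tomas theorem. Its standard proofs use the decay of the Fourier transform of surface measure. They combine this with analytic interpolation [S], with Riesz–Thorin and Hardy–Littlewood–Sobolev, or with interpolation in Lorentz spaces [BS].

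### What is new

The proof below needs none of these results, and no lemma from [FJMM]. Its inputs are Plancherel's theorem, Hölder's inequality, the Poisson kernel formula, and the elementary Bernstein and subcritical Sobolev inequalities. Proofs of the last three are included. There are two ideas.

1. The power $(N+1)/2$ of the Helmholtz resolvent has the kernel $c\,e^{-w|x|}/w$, which is visibly bounded. This replaces all oscillatory integral estimates.
2. Cutting a function at a median leads to an inequality $M^2\le\eta M^2+C(M+1)$, with $\eta<1$, for the best constant $M$ in a resolvent estimate. This replaces the interpolation theory.

The Theorem implies the endpoint Stein–Tomas theorem (Section 5). Every proof must therefore either quote a result of that strength or prove one. Here this is done by Lemmas 1 and 2, in about a page.

Several ingredients have precedents. Complex powers of the resolvent appear in Kenig–Ruiz–Sogge [KRS], and identity (5) is familiar from Kato's smoothing theory [K]. Bak and Seeger [BS] feed an $L^2$ estimate back into the pieces of an operator; see also Keel–Tao [KT]. Hadama [H] absorbs a best constant, after a double sum over dyadic levels, to prove the endpoint Strichartz estimate. Halving a function by mass recalls Christ–Kiselev [CK]. To my knowledge, the single median cut in Lemma 2 and the resulting proof are new.

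## 2. Notation and two standard facts

We write $\hat u(\xi)=\int e^{-ix\cdot\xi}u\,dx$ and $\langle f,g\rangle=\int f\bar g$. Constants implicit in $\lesssim$ depend only on $N$ and the exponents. Put
$$
\alpha=\frac12-\frac1p,\qquad k=\frac{N+1}2,\qquad q=\frac{2k}{k-1},\qquad r=\frac{2k}{k+1}.
$$
Then $1/q+1/r=1$ and $1\le r<2$. For $N=1$ we have $k=r=1$ and $q=\infty$.

**Bernstein's inequality.** If $v\in L^2$ and $\hat v$ is supported in $\{|\xi|\le2\}$, then
$$
\|v\|_b\lesssim\|v\|_a\qquad(2\le a\le b\le\infty).\tag{3}
$$
Indeed, $v=\chi*v$ for a fixed Schwartz function $\chi$. Hölder's inequality gives the case $b=\infty$, and then the general case.

**The subcritical Sobolev inequality.** If $s>N\alpha$, then
$$
\|u\|_p\lesssim\|u\|_2^{1-N\alpha/s}\,\||D|^su\|_2^{N\alpha/s}\lesssim\|u\|_{H^s}.\tag{4}
$$
Indeed, if $\hat v$ is supported in $\{|\xi|\le\rho\}$, then Cauchy–Schwarz gives $\|v\|_\infty\lesssim\rho^{N/2}\|v\|_2$, and so $\|v\|_p\lesssim\rho^{N\alpha}\|v\|_2$. Summing over this ball and the dyadic annuli outside it gives $\|u\|_p\lesssim\rho^{N\alpha}(\|u\|_2+\rho^{-s}\||D|^su\|_2)$. Now optimize in $\rho$.

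## 3. The resolvent estimate

Let $H=-\Delta-1$, and let $R_t=(t+iH)^{-1}$ for $t>0$. Let $R_t^k$ be the multiplier with symbol $(t+i(|\xi|^2-1))^{-k}$. All complex powers are principal powers.

We have $2tR_t^*R_t=R_t+R_t^*$, and $R_t^*g=\overline{R_tg}$ for real $g$. Hence
$$
t\,\langle R_tg,R_th\rangle=\operatorname{Re}\langle R_tg,h\rangle\qquad\text{for real }g,h\in L^2.\tag{5}
$$

**Lemma 1.** *For all $t>0$ and $g\in L^1\cap L^2$ we have $\|R_t^kg\|_\infty\le C_N\|g\|_1$.*

*Proof.* For $w>0$, the Poisson kernel formula reads
$$
\int_{\mathbb R^N}\frac{e^{ix\cdot\xi}\,d\xi}{(|\xi|^2+w^2)^{k}}
=c_N\int_{\mathbb R}\frac{e^{i|x|\xi_1}\,d\xi_1}{\xi_1^2+w^2}
=\pi c_N\,\frac{e^{-w|x|}}{w}.
$$
For the first equality, rotate $x$ onto the first axis and integrate out the other $N-1$ variables by scaling. Both ends of the formula are holomorphic in $\operatorname{Re}w>0$, so they agree on that half-plane.

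Choose $w$ with $\operatorname{Re}w>0$ and $w^2=-1-it$. Then $t+i(|\xi|^2-1)=i(|\xi|^2+w^2)$. So $R_t^k$ is convolution with $c_N'e^{-w|x|}/w$. Since $|w|\ge1$, this kernel is bounded by $|c_N'|$. ∎

**Lemma 2.** *For all $t>0$ and all real $f\in L^r\cap L^2$ we have $t^{1/2}\|R_tf\|_2\le C_N\|f\|_r$.*

*Proof.* If $N=1$, then $k=r=1$, and the claim follows at once from (5) and Lemma 1. Let $N\ge2$. Fix $\varepsilon>0$, and let $M$ be the best constant in the claimed inequality when $t$ is restricted to $[\varepsilon,\infty)$.

This constant is finite. Indeed, for $t\ge\varepsilon$,
$$
t(1+|\xi|^2)\le(1+2/\varepsilon)\big(t^2+(|\xi|^2-1)^2\big),
$$
so $t^{1/2}\|R_tf\|_2\le C_\varepsilon\|f\|_{H^{-1}}$. Also $L^r\subset H^{-1}$ by the dual of (4), because $N(\frac12-\frac1q)=\frac N{N+1}<1$. It remains to bound $M$ independently of $\varepsilon$.

*Step 1: the median cut.* Let $t\ge\varepsilon$ and $\|f\|_r=1$. Let $\lambda\in(0,\infty)$ be a median of $|f|$ for the probability measure $\mu=|f|^r\,dx$. Since $\mu$ has no atoms, there is a set $E$ with
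$$
\{|f|>\lambda\}\subset E\subset\{|f|\ge\lambda\},\qquad\mu(E)=\tfrac12 .
$$
Put $g=f\mathbf 1_E$, $h=f-g$ and $T=\lambda^{2-r}$. Since $(r-1)/(2-r)=(k-1)/2$, we have
$$
\|g\|_r=\|h\|_r=2^{-1/r},\qquad\|g\|_1\le\lambda^{1-r}=T^{-(k-1)/2},\qquad\|h\|_2^2\le T.\tag{6}
$$
Expanding the square and using (5) for the cross term gives
$$
t\|R_tf\|_2^2\le2^{1-2/r}M^2+2\,|\langle R_tg,h\rangle|.\tag{7}
$$
Here $2^{1-2/r}<1$, because $r<2$.

*Step 2: the cross term.* For $\operatorname{Re}z>0$,
$$
\frac1z=(k-1)\int_0^\infty\frac{\tau^{k-2}}{(z+\tau)^k}\,d\tau,
$$
as one sees by differentiating $\tau^{k-1}(z+\tau)^{1-k}$ in $\tau$. Taking $z=t+i(|\xi|^2-1)$ gives
$$
R_tg=(k-1)\int_0^\infty v_\tau\,\frac{d\tau}\tau,\qquad v_\tau=\tau^{k-1}R_{t+\tau}^k\,g .
$$
The symbol of $R_{t+\tau}$ has modulus at most $1/(t+\tau)$. So the integral converges absolutely in $L^2$, and $\|v_\tau\|_2\le\|R_{t+\tau}g\|_2$. The definition of $M$, Lemma 1 and (6) now give
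$$
\|v_\tau\|_2^2\le\frac{M^2}{\tau},\qquad\|v_\tau\|_\infty\lesssim\Big(\frac{\tau^2}{T}\Big)^{(k-1)/2}.
$$
Since $q-2=2/(k-1)$, it follows that
$$
\|v_\tau\|_q^q\le\|v_\tau\|_\infty^{q-2}\,\|v_\tau\|_2^2\lesssim\frac{M^2\tau}{T}.
$$
Bound $|\langle v_\tau,h\rangle|$ by $\|v_\tau\|_q\|h\|_r$ for $\tau<T$, and by $\|v_\tau\|_2\|h\|_2$ for $\tau>T$. By (6),
$$
|\langle R_tg,h\rangle|\lesssim\int_0^T\Big(\frac{M^2\tau}T\Big)^{1/q}\frac{d\tau}\tau+\int_T^\infty\Big(\frac{M^2T}\tau\Big)^{1/2}\frac{d\tau}\tau=qM^{2/q}+2M.
$$

*Step 3: absorption.* Insert this bound into (7), and take the supremum over $f$ and over $t\ge\varepsilon$. Since $2/q<1$, we get
$$
M^2\le2^{1-2/r}M^2+C_N(M+1).
$$
As $M$ is finite, it is bounded by a constant depending only on $N$. Let $\varepsilon\to0$. ∎

We now dualize. Let $0\ne u\in H^2$, and let $f\in L^r\cap L^2$ be real. Lemma 2 gives
$$
|\langle f,u\rangle|=|\langle R_tf,(t-iH)u\rangle|\lesssim\|f\|_r\big(t^{1/2}\|u\|_2+t^{-1/2}\|Hu\|_2\big).
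$$
Such $f$ are dense in real $L^r$, so this bounds the $L^q$ norms of $\operatorname{Re}u$ and $\operatorname{Im}u$. With $t=\|Hu\|_2/\|u\|_2>0$, we obtain
$$
\|u\|_q\lesssim\|u\|_2^{1/2}\,\|Hu\|_2^{1/2}\qquad(u\in H^2(\mathbb R^N),\ N\ge1).\tag{8}
$$

## 4. Proof of the Theorem

Put $\theta=1-\kappa$. Condition (2) says that
$$
N\alpha/s\le\theta\le\min\{k\alpha,\tfrac12\}.
$$

### Sufficiency

Assume (2). Then $s>N\alpha$, so (4) applies. Normalize $\|u\|_2=1$ and put $\delta=\|(|D|^s-1)u\|_2$. We must show that $\|u\|_p\lesssim\delta^\theta$.

If $\delta\ge1$, then $\||D|^su\|_2\le2\delta$, and (4) gives $\|u\|_p\lesssim\delta^{N\alpha/s}\le\delta^\theta$.

If $\delta<1$, define $v$ by $\hat v=\hat u\,\mathbf 1_{\{|\xi|\le2\}}$. For $|\xi|>2$ we have $1+|\xi|^s\lesssim|\xi|^s-1$. Hence
$$
\|u-v\|_p\lesssim\|u-v\|_{H^s}\lesssim\delta\le\delta^\theta .
$$
For $|\xi|\le2$ we have $\big||\xi|^2-1\big|\lesssim\big||\xi|^s-1\big|$. Hence $\|Hv\|_2\lesssim\delta$, and (8) gives $\|v\|_q\lesssim\delta^{1/2}$.

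- If $p\ge q$, then (3) gives $\|v\|_p\lesssim\delta^{1/2}\le\delta^\theta$.
- If $p<q$, then Hölder's inequality gives $\|v\|_p\le\|v\|_2^{1-2k\alpha}\|v\|_q^{2k\alpha}\lesssim\delta^{k\alpha}\le\delta^\theta$.

This proves (1).

### Necessity

Assume (1). If $u\in L^2$ and $\big||\xi|^s-1\big|\lesssim\delta$ on the support of $\hat u$, then
$$
\|u\|_p\lesssim\delta^\theta\|u\|_2.\tag{9}
$$
Fix a Schwartz function $\varphi\ne0$ with $\hat\varphi$ supported in the unit ball. We test (9) on three standard families.

*Dilation.* Let $u(x)=\varphi(Lx)$ with $L\to\infty$. We may take $\delta=L^s$, so (9) gives $L^{N\alpha}\lesssim L^{s\theta}$. Hence $\theta\ge N\alpha/s$.

*Knapp's example.* Write $x=(x_1,x')$, with $x'$ absent if $N=1$. Let $u(x)=e^{ix_1}\varphi(\delta x_1,\delta^{1/2}x')$ with $\delta\to0$. On the support of $\hat u$ we have $|\xi_1-1|\le\delta$ and $|\xi'|^2\le\delta$. Thus $\big||\xi|^2-1\big|\le4\delta$ there, and (9) applies. The dilation has determinant $\delta^k$, so (9) gives $\delta^{k\alpha}\lesssim\delta^\theta$. Hence $\theta\le k\alpha$.

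*A thin shell.* Let $\hat u$ be the indicator function of $\{1\le|\xi|\le1+\delta\}$, with $\delta\to0$. Both $u(0)$ and $\|u\|_2^2$ are comparable to $\delta$. By (3) and (9),
$$
\delta\lesssim\|u\|_\infty\lesssim\|u\|_p\lesssim\delta^{\theta+1/2}.
$$
Hence $\theta\le\frac12$.

This completes the proof of the Theorem. ∎

## 5. Two consequences

**Corollary (endpoint Stein–Tomas theorem).** *Let $N\ge2$ and $q=2(N+1)/(N-1)$. For all $\psi\in L^2(\mathbb S^{N-1})$,*
$$
\Big\|\int_{\mathbb S^{N-1}}e^{ix\cdot\omega}\psi(\omega)\,d\omega\Big\|_{L^q(\mathbb R^N)}\lesssim\|\psi\|_{L^2(\mathbb S^{N-1})}.
$$

*Proof.* We use (8), which is the case $s=2$, $p=q$, $\kappa=\frac12$ of the Theorem. For $0<\delta<1$, define $u_\delta$ in polar coordinates by $\hat u_\delta(\rho\omega)=\delta^{-1}\mathbf 1_{[1,1+\delta]}(\rho)\,\psi(\omega)$. Then $\|u_\delta\|_2\lesssim\delta^{-1/2}\|\psi\|_2$ and $\|Hu_\delta\|_2\lesssim\delta^{1/2}\|\psi\|_2$, so $\|u_\delta\|_q\lesssim\|\psi\|_2$. As $\delta\to0$, the function $(2\pi)^Nu_\delta$ converges pointwise to the integral in the statement. Apply Fatou's lemma. ∎

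**The constrained inequality.** In the sufficiency proof, the case $\delta<1$ used only $s>N\alpha$ and $\theta\le\min\{k\alpha,\frac12\}$. For $1\le\delta\le A$, inequality (4) gives $\|u\|_p\le C_A\le C_A\delta^\theta$. So under these weaker conditions, (1) holds for all $u$ with $\|(|D|^s-1)u\|_2\le A\|u\|_2$, with a constant depending on $A$. This recovers [FJMM, Corollary 2.10], the variant used there to study local minimizers for the biharmonic Schrödinger equation.
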